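# Commutative Kleene Iteration with Multiplicities Is Not Finitely Axiomatizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fixpoint induction proves all identities of regular languages (Kozen, Krob), of commutative regular languages (Redko, Pilling), and of regular languages with multiplicities (Bloom and Ésik). We settle the remaining case, in which multiplication is commutative and multiplicities are counted. The identities in question are those of commutative continuous semirings. We show that they do not follow from any set of universal axioms that hold in these semirings and use a bounded number of variables. In particular, no finite system of sound equations and rules is complete, although the identities form a decidable set. The obstruction is Galois-theoretic: a complete system would solve the general polynomial equation by algebraic functions of boundedly many parameters. We also give an identity in five variables, involving only finite multiplicities, that follows neither from fixpoint induction nor from Salomaa's rule.

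**Keywords.** Kleene iteration, commutative semirings, rational series, finite axiomatizability, essential dimension

## 1 Introduction

There are two standard ways to axiomatize the Kleene star. One describes it as a least fixpoint:

$$1+aa^*\le a^*,\qquad\qquad ax+b\le x\ \Rightarrow\ a^*b\le x. \tag{Ind}$$

The other, due to Salomaa [23], describes it as a unique fixpoint:

$$1\not\le a\ \wedge\ ax+b=x\ \Rightarrow\ x=a^*b. \tag{Uniq}$$

Rules are needed because the identities of regular languages have no finite equational basis [7]. Once rules are admitted, completeness survives substantial changes of semantics.

- Over idempotent semirings, (Ind) and its mirror image prove all identities of regular languages [16, 17].
- Over commutative idempotent semirings, (Ind) proves all identities of semilinear sets. This goes back to Redko [22] and Pilling [20]; see Brunet [5] for this formulation.
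- Over ordered semirings, (Ind) and its mirror image prove all identities of rational series with coefficients in $\mathbb N_\infty=\mathbb N\cup\{\infty\}$. These are the identities of all continuous semirings. This is a theorem of Bloom and Ésik [3], who also give a complete system for coefficients in $\mathbb N$.

The list leaves open the commutative case without idempotence. That case concerns *commutative continuous semirings*, the usual setting for provenance in databases [13] and an important one for quantitative program analysis [11]. Its identities include all identities between $\mathbb N$-rational generating functions. Does (Ind), or some other finite set of sound rules, prove them all? To our knowledge this has not been answered before. The answer is negative.

- We exhibit valid identities $(\mathrm C_n)$ such that, for $k\ge3$ and $n\ge 2k+2$, the identity $(\mathrm C_n)$ does not follow from (Uniq) together with *all* universal sentences in $k$ variables that hold in commutative continuous semirings (Theorem 18).
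- The identities $(\mathrm C_n)$ involve the divergent expression $1^*$. We show that (Ind) and (Uniq) are incomplete even for identities in which all multiplicities are finite (Theorem 21). Thus neither completeness theorem of Bloom and Ésik carries over to commuting variables.

The main argument runs as follows. Adding a series with infinite coefficients to both sides of an equation hides those coefficients. An identity can therefore say that two rational series agree on a hyperplane of exponents. We examine their difference on the parallel, hidden hyperplanes, where it is an algebraic function. We show that one application of a sound rule in $k$ variables can only bring in algebraic functions of $k$ parameters, however large the substituted expressions are. For $(\mathrm C_n)$, the hidden functions are powers of a root of the general polynomial of degree $n$.

**Related work.** The closest results are the three completeness theorems above. Ésik and Kuich [10] extend the third to other coefficient semirings, with letters that do not commute. Kleene algebra with commutativity conditions on letters is undecidable in general [1, 18]. Xu, Zhou, Kincaid and Walker [25] recently proved it decidable and complete for transitive conditions. Our results show that, with multiplicities, completeness fails for the transitive condition under which all letters commute. Unlike the classical finite basis theorems of Redko and Conway, ours excludes rules as well as equations. It also cannot be obtained from undecidability (Proposition 3).

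Our identities express the cycle lemma in the form of Raney [21]. The Galois-theoretic step adapts the lower bound of Buhler and Reichstein [6] on the essential dimension of the symmetric group.

**Plan of the paper.** Section 2 fixes notation, and Section 3 introduces the identities $(\mathrm C_n)$. Section 4 extracts a linear certificate from an arbitrary sound rule. Section 5 collects the facts we need about algebraic functions. We prove the main theorem in Section 6, treat finite multiplicities in Section 7, and conclude in Section 8. Proofs not given in the text are in the appendix.

## 2 Notations and Conventions

**Semirings.** An *ordered semiring* has a partial order for which $+$ and $\cdot$ are monotone. It is *continuous* if $0$ is least, directed suprema exist, and both operations preserve them. We then put $a^*=\sup_N\sum_{i\le N}a^i$. An *inductive $*$-semiring* [9] is an ordered semiring with an operation $*$ satisfying (Ind). Continuous semirings are inductive.

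**Series.** Variables commute. We write $[z]F$ for the coefficient of the monomial $z$ in $F$, and call $F$ *proper* if $[1]F=0$. For a finite set $X$, the semiring $\mathbb N_\infty[[X]]$ is continuous under the coefficientwise order, with $0\cdot\infty=0$. Given a tuple $a$ of proper series indexed by a set $V$, we write $F(a)$ and $a^m$ for the results of substituting $a$ into a series $F$ and a monomial $m$ over $V$.

A series in $\mathbb Q[[X]]$ is *rational* if it equals $p/q$ for polynomials with $q(0)\neq0$. It is *$\mathbb N$-rational* if it counts the accepting paths of a finite automaton without empty transitions, according to the commutative images of their labels. Such series are rational. They are closed under sums, products, stars of proper series, and removal of the constant term [2].

**Expressions.** Expressions over $X$ are built from variables, $0$, $1$, $+$, $\cdot$ and $*$. The value of $e$ in $\mathbb N_\infty[[X]]$ is $\llbracket e\rrbracket$. Every valuation of $X$ in a commutative continuous semiring extends to a continuous morphism on $\mathbb N_\infty[[X]]$. Hence $e=f$ holds in all such semirings iff $\llbracket e\rrbracket=\llbracket f\rrbracket$. We then call the identity *valid*.

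**Sentences.** A *universal sentence in $k$ variables* has the form $\forall v_1\dots v_k.\,\varphi$, where $\varphi$ is a Boolean combination of equations and inequalities between expressions. Over partial orders it is equivalent to a conjunction of *clauses* in the same variables,

$$\bigwedge_j e_j\le f_j\ \Rightarrow\ \bigvee_i l_i\le r_i. \tag{1}$$

Throughout, $V=\{v_1,\dots,v_k\}$.

## 3 Identities of Commutative Iteration

Every expression determines a rational series that accounts for its finite coefficients.

**Definition 1 (Finite Part).** Put $e^\circ=\llbracket e\rrbracket$ if $e$ is a variable or a constant, and

$$(e+f)^\circ=e^\circ+f^\circ,\qquad (ef)^\circ=e^\circ f^\circ,\qquad (e^*)^\circ=\begin{cases}(e^\circ)^*&\text{if }\llbracket e\rrbracket\text{ is proper},\\ 0&\text{otherwise.}\end{cases}$$

**Lemma 2.** *The series $e^\circ$ is $\mathbb N$-rational, $e^\circ\le\llbracket e\rrbracket$, and $[z]e^\circ=[z]\llbracket e\rrbracket$ whenever the latter is finite.*

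*Proof.* By induction on $e$. For products and for stars of proper series, note that a finite product in $\mathbb N_\infty$ has either a zero factor or only finite factors. If $\llbracket e\rrbracket$ is not proper, all nonzero coefficients of $\llbracket e^*\rrbracket$ are infinite. ∎

The next fact is a combination of known algorithms.

**Proposition 3.** *Validity of identities is decidable.*

*Proof.* Let $S(e)$ be the support of $\llbracket e\rrbracket$, and $I(e)$ the set of monomials with infinite coefficient. Then $I(e+f)=I(e)\cup I(f)$ and $I(ef)=I(e)S(f)\cup S(e)I(f)$. Moreover, $I(e^*)$ is $I(e)S(e)^*$ if $\llbracket e\rrbracket$ is proper, and $S(e)^*$ otherwise. So these sets are effectively semilinear.

Given $e$ and $f$, first test whether $I(e)=I(f)$. If so, the characteristic series $\chi$ of the complement is effectively rational [8, 14]. By Lemma 2, the identity is valid iff the sequence

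$$N\ \mapsto \sum_{\deg z=N}[z]\chi\cdot\big([z](e^\circ-f^\circ)\big)^2$$

vanishes. Expanding denominators by the multinomial theorem presents this sequence as a multiple binomial sum. Equality of such sums is decidable [4]. ∎

Until the end of Section 6, fix $n\ge2$ and $X=\{x_0,x_2,x_3,\dots,x_n\}$. Give $x_i$ the *weight* $i-1$, and extend weights additively to monomials. For $c\in\mathbb Z$, the *slice* $F|_c$ is the sum of the terms of weight $c$ in $F$.

**Definition 4 (Cycle Identities).** Let $U=(x_0+x_2+\dots+x_n)^*$ and

$$M=1^*\Big(\sum_{i=2}^n x_ix_0^{i-1}\Big)^{*}\Big(x_0x_0^*+\Big(\sum_{i=2}^n\sum_{j=0}^{i-2}x_ix_0^{j}\Big)\Big(\sum_{i=2}^n x_i\Big)^{*}\Big).$$

The $n$-th *cycle identity* is

$$x_0\,U+M\;=\;\big(x_2+2x_3+\dots+(n-1)x_n\big)\,U+M. \tag{$\mathrm C_n$}$$

We denote its left and right sides by $L_n$ and $R_n$.

**Example 5.** For $n=2$, the summand $M$ hides all monomials except the $x_0^Nx_2^N$. The identity says that $\binom{2N-1}{N-1}=\binom{2N-1}{N}$ for $N\ge1$.

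Let $\rho\in\mathbb N[[X]]$ be the unique proper solution of

$$\rho=x_0+x_2\rho^2+\dots+x_n\rho^n. \tag{2}$$

**Lemma 6.** *The identity $(\mathrm C_n)$ is valid, and both sides have finite coefficients in weight $0$. Moreover, $(R_n^\circ-L_n^\circ)|_{-d}=-\rho^d$ for all $d\ge1$.*

*Proof.* Given a monomial, list its letters $x_i$ with $i\ge2$. Hand out the letters $x_0$ to them in order, $i-1$ to each $x_i$. If the weight is negative, some $x_0$ remain. If it is positive, some first $x_i$ receives at most $i-2$ of them, and the later letters receive none. Conversely, every monomial of $\llbracket M\rrbracket$ has nonzero weight. So $\llbracket M\rrbracket$ has coefficient $\infty$ in nonzero weights and $0$ in weight $0$.

Since $M^\circ=0$, we have $R_n^\circ-L_n^\circ=\sum_{x_i\in X}(i-1)x_i\,U^\circ$. If $z$ has degree $N\ge1$ and contains $x_i$ exactly $\alpha_i$ times, then $[z](x_iU^\circ)=\frac{\alpha_i}{N}[z]U^\circ$. For $z$ of weight $c$, this gives

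$$[z](R_n^\circ-L_n^\circ)=\frac cN\,[z]U^\circ .$$

The case $c=0$ proves validity. By Lagrange inversion [21, 24], the part of $\rho^d$ of degree $N$ is $\frac dN[T^{N-d}](\sum_{x_i\in X}x_iT^i)^N$. This equals $\frac dN$ times the part of $U^\circ$ of degree $N$ and weight $-d$, which proves the last claim. ∎

## 4 Sound Rules and Linear Certificates

We shall need soundness of rules only in a small class of models.

**Definition 7 (Truncated Semiring).** A commutative continuous semiring is *truncated* if $0\ne1$ and every $a$ with $1\not\le a$ is nilpotent.

Truncated semirings satisfy (Uniq), as one sees by unfolding $x=ax+b$ until the power of $a$ vanishes. We construct them from functionals, in the manner of the syntactic algebra of a series [2].

**Definition 8 (Probe).** A *probe* is a finitely supported map $\lambda$ from the monomials over $V$ to $\mathbb N_\infty$. We extend it to series by $\lambda(F)=\sum_m\lambda(m)\cdot[m]F$. It *respects* $e\le f$ if $\lambda(m\llbracket e\rrbracket)\le\lambda(m\llbracket f\rrbracket)$ for all monomials $m$.

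For example, let $a$ be a $V$-tuple of proper series in $\mathbb N_\infty[[X]]$. Every monomial $z$ over $X$ gives a probe $\lambda_z$ with $\lambda_z(F)=[z]F(a)$. It respects $e\le f$ whenever $\llbracket e\rrbracket(a)\le\llbracket f\rrbracket(a)$. The probe $\lambda_1$ takes the constant term.

**Lemma 9.** *Let $\Lambda$ be a finite set of probes containing $\lambda_1$. There are a truncated semiring $S$ and a star-preserving semiring morphism $F\mapsto\langle F\rangle$ from $\mathbb N_\infty[[V]]$ to $S$ such that $\langle F\rangle\le\langle G\rangle$ iff $\lambda(mF)\le\lambda(mG)$ for all $\lambda\in\Lambda$ and all monomials $m$.*

Call two series *tight* on a set $Z$ of monomials if they have the same finite coefficient at every $z\in Z$. The next lemma says that a tight conclusion of a sound rule is a linear combination of tight multiples of its premises.

**Lemma 10.** *Let $e_j\le f_j$ $(0\le j\le J)$ and $l\le r$ be inequalities over $V$, with $e_0=0$ and $f_0=1$. Let $a$ be a $V$-tuple of proper series in $\mathbb N_\infty[[X]]$, and $Z$ a set of monomials over $X$. Suppose that*

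1. *$\llbracket e_j\rrbracket(a)\le\llbracket f_j\rrbracket(a)$ for all $j$;*
2. *$\llbracket l\rrbracket(a)$ and $\llbracket r\rrbracket(a)$ are tight on $Z$;*
3. *$\lambda(\llbracket l\rrbracket)\le\lambda(\llbracket r\rrbracket)$ for every probe $\lambda$ respecting all $e_j\le f_j$.*

*Call $(m,j)$ tight if $a^m\llbracket e_j\rrbracket(a)$ and $a^m\llbracket f_j\rrbracket(a)$ are tight on $Z$. Then*

$$r^\circ-l^\circ=\sum_{j=0}^J H_j\cdot(f_j^\circ-e_j^\circ) \tag{3}$$

*for some $H_j\in\mathbb Q[[V]]$ such that $(m,j)$ is tight for all $m$ in the support of $H_j$.*

*Proof.* Regard (3) as a system of linear equations, one for each monomial over $V$, in the unknowns $[m]H_j$ with $(m,j)$ tight. Each equation involves finitely many unknowns. If the system has no solution, some finite linear combination of its equations is therefore contradictory. This yields a finitely supported integer-valued functional $\mu$ with

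$$\mu(l^\circ)>\mu(r^\circ),\qquad \mu\big(m(f_j^\circ-e_j^\circ)\big)=0\ \text{ for all tight }(m,j).$$

The last equation also holds when $\deg m$ exceeds all degrees in the support of $\mu$. So it fails for only finitely many pairs, which we call *exceptional*.

For each exceptional pair choose some $z\in Z$ at which tightness fails. Let $\lambda'$ be the sum of the corresponding probes $\lambda_z$. By assumption 1, $\lambda'$ respects all premises. For exceptional $(m,j)$,

$$\lambda'(m\llbracket f_j\rrbracket)=\infty\quad\text{or}\quad\lambda'(m\llbracket e_j\rrbracket)<\lambda'(m\llbracket f_j\rrbracket). \tag{4}$$

If $\mu(m)\neq0$, then $(m,0)$ is exceptional, so $\lambda'(m)>0$. Hence, for large $N\in\mathbb N$, the map $\lambda=N\lambda'+\mu$ is a probe that takes the values $0$ and $\infty$ exactly where $\lambda'$ does.

Let $g$ be an expression over $V$. Then $\lambda(m\llbracket g\rrbracket)$ is infinite iff $\lambda'(m\llbracket g\rrbracket)$ is. If it is finite, then $m\llbracket g\rrbracket$ has finite coefficients on the support of $\mu$, and Lemma 2 gives

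$$\lambda(m\llbracket g\rrbracket)=N\lambda'(m\llbracket g\rrbracket)+\mu(mg^\circ). \tag{5}$$

Consequently, $\lambda(m\llbracket e_j\rrbracket)\le\lambda(m\llbracket f_j\rrbracket)$ for all pairs that are not exceptional. By (4), the same holds for the exceptional pairs once $N$ is large. So $\lambda$ respects all premises.

By assumption 2, $\lambda'(\llbracket l\rrbracket)=\lambda'(\llbracket r\rrbracket)<\infty$. Now (5) gives $\lambda(\llbracket l\rrbracket)>\lambda(\llbracket r\rrbracket)$, contradicting assumption 3. ∎

## 5 Slices and Algebraic Functions

Let $\mathbb K=\mathbb Q(X)$. Fix an algebraic closure $\Omega$ of the fraction field of $\mathbb Q[[X]]$, and let $\overline{\mathbb K}$ be the algebraic closure of $\mathbb K$ in $\Omega$.

**Lemma 11.** *Let $F\in\mathbb Q[[X]]$ be rational.*

1. *All slices of $F$ lie in $\overline{\mathbb K}$.*
2. *There is $D\ge1$ such that, for every positive multiple $d$ of $D$, there are only finitely many $c$ for which exactly one of $F|_c$ and $F|_{c+d}$ is zero.*
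3. *If the weights occurring in $F$ are bounded above, then all slices of $F$ lie in $\mathbb K$.*

We know nothing about the series $H_j$ of Lemma 10 beyond their supports. The following lemma shows that this is enough.

**Lemma 12.** *Let $b=(b_1,\dots,b_k)$ be proper $\mathbb N$-rational series. There are $D\ge1$ and proper series $h_1,\dots,h_k\in\mathbb K\cap\mathbb Q[[X]]$ with the following property. Let $d$ be a positive multiple of $D$, let $c\in\mathbb Z$, and let $H\in\mathbb Q[[V]]$ satisfy $b^m|_{c+d}=0$ for all $m$ in its support. Then $H(b)|_c$ is a finite $\mathbb K$-linear combination of series $F(h)$ with $F\in\mathbb Q[[V]]$.*

*Proof.* Let $W_i$ be the set of weights occurring in $b_i$. Put $h_i=b_i|_{\max W_i}$ if the maximum exists, and $h_i=0$ otherwise. By Lemma 11(2), the gaps between consecutive elements of $W_i$ are bounded. Fix an automaton for each $b_i$. For each state that lies on a closed walk of positive weight, choose one such walk. Let $D$ be a common multiple of the numbers that Lemma 11(2) provides for the $b_i$, of all gaps, and of the weights of the chosen walks.

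The set $G_i=\{u\in W_i\mid u+d\notin W_i\}$ is finite. We claim that $b_i|_u\in\mathbb K$ for $u\in G_i$. An accepting path of weight $u$ cannot visit a state on a closed walk of positive weight, since it could then be pumped to weight $u+d$. Deleting all such states therefore preserves the slice of weight $u$. The remaining automaton has weights bounded above, so Lemma 11(3) proves the claim. In particular, $h_i\in\mathbb K$.

Let $m$ be in the support of $H$. Expand $b^m$ as a sum over all choices of one nonzero slice from each factor. Coefficients are nonnegative, so no choice has total weight $c+d$. A choice of total weight $c$ therefore has two properties.

- Every weight $u$ chosen from a factor $b_i$ lies in $G_i$. Otherwise we could replace it by $u+d$.
- A non-maximal $u\in W_i$ is chosen from fewer than $d$ factors $b_i$. Otherwise we could replace it by its successor $u'\in W_i$ in $d/(u'-u)$ of them.

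So the choice contributes $g\cdot h^{m'}$, where $g$ is the product of the chosen non-maximal slices. Here $g$ ranges over a finite subset of $\mathbb K$, and $m/m'$ has bounded degree, independently of $m$. In particular, each $m'$ arises only finitely often. Collecting the terms with the same $g$ proves the lemma. ∎

**Definition 13 (Functions of $k$ Parameters).** For $h\in\mathbb K^k$, let $B_h$ be the algebraic closure of $\mathbb Q(h_1,\dots,h_k)$ in $\overline{\mathbb K}$. Let $\mathbb A_k$ be the subfield of $\overline{\mathbb K}$ generated by $\mathbb K$ and all the fields $B_h$.

The next lemma replaces formal power series in $h$ by algebraic functions of $h$.

**Lemma 14.** *Let $h_1,\dots,h_k\in\mathbb K\cap\mathbb Q[[X]]$ be proper. If an element of $\overline{\mathbb K}$ is a finite $\mathbb A_k$-linear combination of series $F(h)$ with $F\in\mathbb Q[[V]]$, then it lies in $\mathbb A_k$.*

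Equation (2) is the general equation of degree $n$, and its solution needs many parameters.

**Lemma 15.** *If $n\ge\max(5,2k+2)$, then $\rho^d\notin\mathbb A_k$ for all $d\ge1$.*

## 6 Non-Axiomatizability

We now refine the semantic order on expressions by a condition on hidden slices.

**Definition 16.** For expressions $e,f$ over $X$, let $T(e,f)$ be the set of $c\in\mathbb Z$ such that $\llbracket e\rrbracket$ and $\llbracket f\rrbracket$ are tight on the monomials of weight $c$. Write $e\preccurlyeq f$ if $\llbracket e\rrbracket\le\llbracket f\rrbracket$ and there is $D\ge1$ such that

$$(f^\circ-e^\circ)|_{c-d}\in\mathbb A_k$$

for all $c\in T(e,f)$ and all positive multiples $d$ of $D$.

**Proposition 17.** *Suppose that a clause (1) over $V$ holds in all truncated semirings. Let $\sigma$ substitute expressions over $X$ for the variables in $V$. If $\sigma e_j\preccurlyeq\sigma f_j$ for all $j$, then $\sigma l_i\preccurlyeq\sigma r_i$ for some $i$.*

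*Proof.* Since $0\preccurlyeq1$, we may add $0\le1$ as the premise $e_0\le f_0$.

*Removing constant terms.* For $v\in V$, let $a_v$ and $b_v$ be $\llbracket\sigma v\rrbracket$ and $(\sigma v)^\circ$ without their constant terms. Then $b_v\le a_v$, and $b_v$ is $\mathbb N$-rational. Let $\kappa_v$ be the numeral for $[1](\sigma v)^\circ$, with a summand $1^*$ added if $[1]\llbracket\sigma v\rrbracket=\infty$.

For an expression $g$ over $V$, let $\hat g$ result from replacing each $v$ by $\kappa_v+v$. Induction on $g$ gives

$$\llbracket\sigma g\rrbracket=\llbracket\hat g\rrbracket(a),\qquad(\sigma g)^\circ=\hat g^\circ(b). \tag{6}$$

The star case of the second equation uses that $\llbracket\sigma g\rrbracket$ and $\llbracket\hat g\rrbracket$ have the same constant term.

*Selecting a conclusion.* Call a probe *admissible* if it respects all $\hat e_j\le\hat f_j$. By (6), the probes $\lambda_z$ associated with $a$ are admissible. Suppose that for every $i$ some admissible probe takes a larger value on $\llbracket\hat l_i\rrbracket$ than on $\llbracket\hat r_i\rrbracket$. Apply Lemma 9 to these probes and $\lambda_1$. The valuation $v\mapsto\langle\llbracket\kappa_v+v\rrbracket\rangle$ then falsifies the clause in a truncated semiring, a contradiction.

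So some conclusion $l\le r$ satisfies $\lambda(\llbracket\hat l\rrbracket)\le\lambda(\llbracket\hat r\rrbracket)$ for all admissible $\lambda$. Taking the probes $\lambda_z$ gives $\llbracket\sigma l\rrbracket\le\llbracket\sigma r\rrbracket$.

*The hidden slices.* Put

$$\delta=(\sigma r)^\circ-(\sigma l)^\circ,\qquad\delta_j=(\sigma f_j)^\circ-(\sigma e_j)^\circ,\qquad T_j=T(\sigma e_j,\sigma f_j).$$

Let $D$ be a common multiple of the numbers provided by Definition 16 for the premises, by Lemma 11(2) for the $\delta_j$, and by Lemma 12 for $b$. Let $h$ be as in Lemma 12. Fix $c\in T(\sigma l,\sigma r)$ and a positive multiple $d$ of $D$. We must show that $\delta|_{c-d}\in\mathbb A_k$.

Apply Lemma 10 to the inequalities $\hat e_j\le\hat f_j$ and $\hat l\le\hat r$, with $Z$ the set of monomials of weight $c$. Substituting $b$ in (3) gives $\delta=\sum_jH_j(b)\,\delta_j$. We claim that, for $m$ in the support of $H_j$,

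$$b^m|_{c-u}\ne0\quad\text{implies}\quad u\in T_j. \tag{7}$$

Choose $y$ of weight $c-u$ with $[y]b^m\neq0$, so that $[y]a^m\ne0$. Let $z$ have weight $u$. The coefficients of $yz$ in $a^m\llbracket\sigma e_j\rrbracket$ and $a^m\llbracket\sigma f_j\rrbracket$ are equal and finite. They are convolution sums, and the first is termwise at most the second. So the terms $[y]a^m\cdot[z]\llbracket\sigma e_j\rrbracket$ and $[y]a^m\cdot[z]\llbracket\sigma f_j\rrbracket$ are equal and finite. Hence the two coefficients at $z$ are equal and finite, which proves (7).

It follows that

$$\delta|_{c-d}=\sum_j\ \sum_{u\in T_j}H_j(b)|_{c-u}\cdot\delta_j|_{u-d}. \tag{8}$$

For $u\in T_j$ we have $\delta_j|_u=0$ by Lemma 2. By Lemma 11(2), only finitely many of these $u$ have $\delta_j|_{u-d}\ne0$. Consider such a $u$.

- We have $\delta_j|_{u-d}\in\mathbb A_k$, because $\sigma e_j\preccurlyeq\sigma f_j$.
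- We have $u-d\notin T_j$. By (7), $b^m|_{c-u+d}=0$ for all $m$ in the support of $H_j$. By Lemma 12, $H_j(b)|_{c-u}$ is a finite $\mathbb K$-linear combination of series $F(h)$.

Thus (8) is a finite $\mathbb A_k$-linear combination of series $F(h)$. It lies in $\overline{\mathbb K}$ by Lemma 11(1), and hence in $\mathbb A_k$ by Lemma 14. ∎

**Theorem 18.** *Let $k\ge3$ and $n\ge2k+2$. There is an ordered commutative semiring with star that satisfies every universal sentence in $k$ variables true in all truncated semirings, and in which the valid identity $(\mathrm C_n)$ fails.*

*Proof.* Reflexivity, transitivity, and monotonicity of each operation in each argument are clauses in at most three variables. By Proposition 17, $\preccurlyeq$ is therefore a preorder compatible with the operations. Take the quotient of the expressions over $X$ by the associated equivalence. By Proposition 17 again, it satisfies all the required sentences, among them the laws of commutative semirings.

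By Lemma 6, $0\in T(L_n,R_n)$ and $(R_n^\circ-L_n^\circ)|_{-d}=-\rho^d$ for all $d\ge1$. By Lemma 15, $L_n\preccurlyeq R_n$ fails. ∎

**Corollary 19.** *Let $\Phi$ be a set of universal sentences in a bounded number of variables, each true in all commutative continuous semirings. Then some valid identity does not follow from $\Phi$, even together with (Uniq) and all identities of arbitrary continuous semirings. In particular, this holds for every finite set of sound equations and rules.*

*Proof.* Take $k\ge3$ at least as large as the bound. The model of Theorem 18 satisfies $\Phi$, (Uniq) and (Ind). Being commutative, it also satisfies the mirror image of (Ind). By the theorem of Bloom and Ésik [3] quoted in the introduction, it satisfies all identities of continuous semirings. ∎

The additional identities in Corollary 19 include Conway's group identities, which involve unboundedly many variables.

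## 7 Iteration without Divergence

One might hope to recover completeness by applying the star only to proper series, so that no coefficient is hidden. Without commutativity, the Conway and group identities are complete for this fragment [3]. With commutativity, even (Ind) and (Uniq) do not suffice. Let

$$A=px+qy+qz,\qquad B=qx+py+qz,\qquad C=qx+qy+pz.$$

**Proposition 20.** *The following identity is valid:*

$$xA^*B^*+yB^*C^*+zC^*A^*\;=\;yA^*B^*+zB^*C^*+xC^*A^*. \tag{9}$$

*Proof.* In $\mathbb Z[[p,q,x,y,z]]$ we have $A^*-B^*=(A-B)A^*B^*=(p-q)(x-y)A^*B^*$. Add the three cyclic versions of this equation and cancel $p-q$. ∎

**Theorem 21.** *There is a commutative inductive $*$-semiring that satisfies (Uniq) and in which (9) fails.*

The proof studies expressions near a common pole of $A^*$, $B^*$ and $C^*$. It associates with suitable expressions a flow on the boundary of a triangle. The series denoted by an expression determines this flow only up to a circulation. The rules preserve the flow itself, while the two sides of (9) differ by a nonzero circulation. As in Corollary 19, the model also satisfies the Conway and group identities.

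## 8 Conclusions and Further Work

Commutativity and multiplicities are each compatible with a finite axiomatization of Kleene iteration, but their combination is not. The identities of commutative continuous semirings require sound axioms with unboundedly many variables. The standard fixpoint rules already miss an identity between $\mathbb N$-rational generating functions.

Two questions remain. First, Theorem 18 concerns axioms that hold in the intended models, or at least in the truncated ones. It does not cover rules that hold only in the semirings of rational series themselves. Second, for identities without divergence, Theorem 21 excludes only the standard rules. We do not know whether some other finite set of rules, sound in all commutative continuous semirings, proves all such identities.

## Appendix: Proof Details

### I. Proof of Lemma 9

Write $F\sqsubseteq G$ if $\lambda(mF)\le\lambda(mG)$ for all $\lambda\in\Lambda$ and all $m$. This preorder contains the coefficientwise order. It is compatible with sums, and with products because $\lambda(mHF)=\sum_{m'}[m']H\cdot\lambda(mm'F)$. Let $S$ be the ordered quotient semiring.

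Let $N$ bound the degrees in the supports of the probes. Every class is represented by a polynomial of degree at most $N$, so $S$ is countable. The classes of proper series are nilpotent, and all other classes lie above $1$. The probe $\lambda_1$ separates $0$ from $1$.

The maps $F\mapsto\lambda(mF)$ preserve suprema of coefficientwise increasing sequences, and hence so does the quotient map. A directed subset of $S$ has a cofinal increasing sequence $\langle F_i\rangle$, with $\deg F_i\le N$. Every sequence in $\mathbb N_\infty$ has a nondecreasing subsequence, so we may assume that the $F_i$ increase coefficientwise. Let $F$ be their supremum. Then $\langle F\rangle$, $\langle F+G\rangle$ and $\langle FG\rangle$ are the suprema of the $\langle F_i\rangle$, the $\langle F_i+G\rangle$ and the $\langle F_iG\rangle$, respectively. Thus $S$ is continuous, and the quotient map preserves the star. ∎

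### II. Proof of Lemma 11

(1) We use the theorem that the diagonal of a rational power series in two variables, over a field of characteristic zero, is algebraic ([12]; [24, Theorem 6.3.3]).

Substitute $x_ist^i$ for each $x_i$ in $F$. The result is a rational series in $s,t$ over $\mathbb K$. A monomial $z$ of degree $N$ and weight $c$ becomes $zs^Nt^{N+c}$. Multiply by $s^c$ if $c\ge0$, and by $t^{-c}$ otherwise. The diagonal, as a series in $\tau$, is a power of $\tau$ times $F|_c(\tau X)$.

So $\Pi(X,\tau,F|_c(\tau X))=0$ in $\mathbb Q[\tau][[X]]$ for some nonzero polynomial $\Pi$ over $\mathbb Q$. Divide $\Pi$ by the largest possible power of $\tau-1$, and put $\tau=1$.

(2) Write $F=p/q$. For all $c$,

$$\sum_u q|_u\cdot F|_{c-u}=p|_c. \tag{10}$$

The sum is finite, and the right side vanishes for large $|c|$. So both $(F|_c)_{c\ge0}$ and $(F|_{-c})_{c\ge0}$ eventually satisfy a nontrivial linear recurrence over $\Omega$. By the Skolem–Mahler–Lech theorem [19], the set of zeros of such a sequence over a field of characteristic zero is ultimately periodic. Take for $D$ a common period.

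(3) Solve (10) for the term in which $u$ is the largest weight of $q$, and use descending induction on the weight. ∎

### III. Proof of Lemma 14

This is the usual linear disjointness argument for constants [15]. Let $\Theta$ be the set of derivations $\sum_{x\in X}g_x\,\partial/\partial x$, with $g_x\in\mathbb K$, that annihilate $h_1,\dots,h_k$. They act on the fraction field of $\mathbb Q[[X]]$, extend uniquely to $\Omega$, and preserve $\overline{\mathbb K}$. Let $\Omega_0$ be the field of elements annihilated by $\Theta$. By the chain rule, every $F(h)$ lies in $\Omega_0$.

The conditions on the $g_x$ are linear over $\mathbb K$. So $\Theta$ spans, over $\overline{\mathbb K}$, all derivations of $\overline{\mathbb K}$ that vanish on $\mathbb Q(h)$. As the characteristic is zero, $\Omega_0\cap\overline{\mathbb K}=B_h$.

Choose a basis of $\Omega_0$ over $B_h$ that contains $1$. It remains linearly independent over $\overline{\mathbb K}$. Otherwise take a shortest relation, with one coefficient equal to $1$. Applying any $\theta\in\Theta$ gives a shorter relation, so $\theta$ annihilates all coefficients. They then lie in $B_h$, a contradiction.

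Now let $\varepsilon=\sum_ig_iF_i(h)$ lie in $\overline{\mathbb K}$, with $g_i\in\mathbb A_k$. Expand the $F_i(h)$ in the basis and compare the coefficients of $1$. This gives $\varepsilon=\sum_ig_i\beta_i$ with $\beta_i\in B_h\subseteq\mathbb A_k$. ∎

### IV. Proof of Lemma 15

Divide $x_0-T+x_2T^2+\dots+x_nT^n$ by $x_n$. The $n$ non-leading coefficients generate $\mathbb K$, so they are algebraically independent. Hence the roots $\rho_1=\rho,\rho_2,\dots,\rho_n$ are algebraically independent, and $E=\mathbb Q(\rho_1,\dots,\rho_n)$ is Galois over $\mathbb K$ with group $S_n$. Let $\pi\colon\mathrm{Gal}(\overline{\mathbb K}/\mathbb K)\to S_n$ be the restriction map.

The group $\mathrm{Gal}(\overline{\mathbb K}/\mathbb K)$ preserves each $B_h$. The kernel $N_h$ of its action on $B_h$ is a normal subgroup with fixed field $\mathbb KB_h$. We first show that $\pi(N_h)$ is nontrivial.

Suppose otherwise, so that $E\subseteq\mathbb KB_h$. Restriction identifies $\mathrm{Gal}(\mathbb KB_h/\mathbb K)$ with $\mathrm{Gal}(B_h/(B_h\cap\mathbb K))$. Hence $E=\mathbb KE'$ for $E'=E\cap B_h$. So $S_n$ acts faithfully on $E'$, which has transcendence degree at most $k$. This contradicts the bound $\mathrm{ed}(S_n)\ge\lfloor n/2\rfloor$ of [6]. We include a direct argument.

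For $1\le i\le k+1$, let $\tau_i$ exchange $\rho_{2i-1}$ and $\rho_{2i}$, and put $y_i=\rho_{2i-1}-\rho_{2i}$. Then $E=E_0(y_1,\dots,y_{k+1})$, where $E_0$ is generated by the sums $\rho_{2i-1}+\rho_{2i}$ and the remaining roots. By linear independence of automorphisms, there is a nonzero $g_i\in E'$ that changes sign under $\tau_i$ and is fixed by the other $\tau_j$. Thus $g_i/y_i\in E_0(y_1^2,\dots,y_{k+1}^2)$.

Consider the valuation $E^\times\to\mathbb Z^{k+1}$ that sends a polynomial in the $y_j$ to its lexicographically least exponent. The value of $g_i$ is congruent modulo $2$ to the $i$-th unit vector, so these values are linearly independent. Distinct monomials in the $g_i$ therefore have distinct values. Hence $g_1,\dots,g_{k+1}$ are algebraically independent, a contradiction.

Since $n\ge5$, the nontrivial normal subgroup $\pi(N_h)$ contains $A_n$. If two normal subgroups $N,N'$ have images containing $A_n$, then so does $N\cap N'$, because it contains $[N,N']$ and $A_n$ is perfect. Every element of $\mathbb A_k$ is fixed by a finite intersection of groups $N_h$. If $\rho^d\in\mathbb A_k$, then $\rho^d$ is therefore fixed by $A_n$. This gives $\rho_1^d=\rho_2^d$, contradicting algebraic independence. ∎

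### V. Proof of Theorem 21

Expressions are now over $\{p,q,x,y,z\}$. Near the point $\xi=(1,1,\frac13,\frac13,\frac13)$ we use the analytic coordinates

$$t=1-C,\qquad s=p-q,\qquad\eta=(\eta_1,\eta_2)=(x-z,\ y-z),\qquad\zeta=q-z-\tfrac23.$$

Write $\omega=(s,\eta,\zeta)$. The *half-axis* $\omega=0$, $t>0$ consists of the points $\xi-r(1,1,1,1,1)$ with small $r>0$. We have

$$1-A=t-s\eta_1,\qquad1-B=t-s\eta_2,\qquad1-C=t.$$

**Fractions.** A *fraction of degree $j$* is a formal quotient $c/((t-P_1)\cdots(t-P_j))$. Here $c$ is a real analytic germ with $c(\xi)>0$, and the $P_i$ are real analytic germs in $\omega$ that vanish at $0$. Call $e$ *convergent* if $\llbracket e\rrbracket$ has a finite sum at all points of the half-axis sufficiently near $\xi$.

We associate a finite multiset of fractions with each convergent $e$. If $\llbracket e\rrbracket=0$, it is empty. Otherwise we proceed by recursion.

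- A variable, or $1$, is a fraction of degree $0$.
- For a sum, take the union of the multisets.
- For a product, take all pairwise products. Both factors are convergent, since both are positive on the half-axis.
- For $f^*$, the values of $f$ on the half-axis are below $1$. So all fractions of $f$ have degree $0$, and $f$ defines an analytic germ with $f(\xi)\le1$. If $f(\xi)<1$, take $1/(1-f)$ as a fraction of degree $0$. If $f(\xi)=1$, then $\llbracket f\rrbracket$ is a nonzero proper series with nonnegative coefficients, so $\partial f/\partial t<0$ at $\xi$. By the implicit function theorem, $1/(1-f)$ is then a fraction $c/(t-P)$, and we take this one.

The fractions of $e$ sum to the germ of the rational function $\llbracket e\rrbracket$. Their largest degree, which we call the *degree* of $e$, is the order of the pole along the half-axis. It therefore depends only on $\llbracket e\rrbracket$. We give the zero series degree $0$.

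Let $\Delta\subset\mathbb R^2$ be the boundary of the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$. Call $e$ *critical* if it is convergent of degree $2$, and each of its fractions $c/((t-P)(t-P'))$ of degree $2$ satisfies

$$P=s\,(w\cdot\eta)+O(|\omega|^3),\qquad P'=s\,(w'\cdot\eta)+O(|\omega|^3)$$

for distinct points $w,w'$ on a common side of $\Delta$. The *cover* of $e$ is the union of the segments between these pairs of points.

**Claim 1.** *If $e$ is critical and $\llbracket f\rrbracket=\llbracket e\rrbracket$, then $f$ is critical and has the same cover.*

Let $F(t,\omega)$ be the common germ. Write $\nu_{\alpha,\beta}$ for the uniform probability measure on the segment from $\alpha$ to $\beta$, which is a point mass if $\alpha=\beta$. For real $\alpha,\beta$ and large $t$,

$$\frac1{(t-\alpha)(t-\beta)}=\int\frac{d\nu_{\alpha,\beta}(u)}{(t-u)^2}.$$

This transform determines the moments of a compactly supported measure, and hence the measure.

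For fixed $\omega$ and large $t$, consider $\lim_{\varepsilon\to0}\varepsilon^2F(\varepsilon t,\varepsilon\omega)$. It is the transform of $\sum c(\xi)\,\nu_{\alpha,\beta}$, summed over the fractions of degree $2$, where $\alpha,\beta$ are the linear parts of $P,P'$ at $\omega$. Computed from $e$, this measure is concentrated at $0$. By positivity, the linear parts vanish in all fractions of degree $2$ of $f$.

Next consider $\lim_{\varepsilon\to0}\varepsilon^4F(\varepsilon^2t,\varepsilon\omega)$. Fractions of degree at most $1$ are $O(\varepsilon^{-2})$ and contribute nothing. So the measure $\sum c(\xi)\,\nu_{Q(\omega),Q'(\omega)}$ is the same for $e$ and $f$, where $Q,Q'$ are the quadratic parts of $P,P'$. For $e$, it is concentrated at $0$ whenever $s=0$ or $\eta=0$. So every such quadratic part of $f$ vanishes on both subspaces, and thus has the form $s\,(w\cdot\eta)$.

The planar measures $\sum c(\xi)\,\nu_{w,w'}$ of $e$ and $f$ now have equal images under all linear forms. By the Cramér–Wold theorem they coincide. The measure of $e$ has no atoms, and its support is the cover of $e$, a subset of $\Delta$. So every segment of $f$ is nondegenerate and lies in a side of $\Delta$. This proves Claim 1.

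**Flows.** Let $\mathcal M$ be the field of meromorphic germs in $(\eta,\zeta)$. For an analytic germ $c$, let $\bar c$ be its restriction to $t=s=0$. If $s$ divides $P$, put $\widetilde P=(P/s)|_{s=0}$. In a fraction of degree $2$ of a critical expression, $\widetilde P$ has linear part $w\cdot\eta$, and so determines $w$.

Orient $\Delta$. Let $[w',w]$ be the indicator function of the segment from $w'$ to $w$, negated if that segment runs against the orientation. For critical $e$, put

$$\gamma(e)=\sum\frac{\bar c}{\widetilde P-\widetilde P'}\,[w',w],$$

summing over the fractions of degree $2$ in which $s$ divides both $P$ and $P'$. This is an $\mathcal M$-valued step function on $\Delta$, considered up to finitely many points. Each summand is unchanged if $P$ and $P'$ are exchanged. For convergent $e$ of degree at most $1$, put $\gamma(e)=0$.

**Claim 2.** *If $e,f$ are critical and $\llbracket e\rrbracket=\llbracket f\rrbracket$, then $\gamma(e)-\gamma(f)$ is constant on $\Delta$.*

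For generic small $(\eta,\zeta)$ and large $t$,

$$\lim_{\varepsilon\to0}\varepsilon^2F(\varepsilon t,\varepsilon,\eta,\zeta)=\sum\frac{\bar c}{\widetilde P-\widetilde P'}\Big(\frac1{t-\widetilde P}-\frac1{t-\widetilde P'}\Big),$$

with the same range of summation as for $\gamma$. So $F$ determines this element of $\mathcal M(t)$. The jump of $\gamma$ at $w$ is minus the sum of its residues at the poles with linear part $w\cdot\eta$. Thus $\gamma(e)$ and $\gamma(f)$ have the same jumps, which proves Claim 2.

**The model.** Put $e\approx f$ if $\llbracket e\rrbracket=\llbracket f\rrbracket$ and, in case the expressions are critical, $\gamma(e)=\gamma(f)$. By Claim 1 this is an equivalence. To see that it is a congruence, we need only consider operations with a critical result.

- A star is never critical, since a convergent star has degree at most $1$.
- If $e+g$ is critical, then each summand is critical or has degree at most $1$, and $\gamma(e+g)=\gamma(e)+\gamma(g)$.
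- If $eg$ is critical and $g$ has degree $0$, then $e$ is critical and $\gamma(eg)=\bar g\,\gamma(e)$. The same holds with $e$ and $g$ exchanged.
- Let $eg$ be critical, with both factors of degree $1$. The germ $F$ of $e$ determines $\lim\varepsilon F(\varepsilon t,\varepsilon,\eta,\zeta)=\sum\bar c/(t-\widetilde P)$, summed over its fractions of degree $1$ with $s\mid P$. The same holds for $g$. By its definition, $\gamma(eg)$ depends only on the poles and residues of these two functions.

The two sides of each commutative semiring law denote the same series and, if convergent, have the same fractions. Also $a^*\approx1+aa^*$, since $a^*$ is not critical. So the quotient $S$ of the expressions by $\approx$ is a commutative semiring that satisfies $a^*=1+aa^*$.

**Claim 3.** *If $\llbracket a\rrbracket$ is proper and $e\approx ae+b$, then $e\approx a^*b$.*

Induction on degrees of monomials gives $\llbracket e\rrbracket=\llbracket a^*b\rrbracket$. Suppose that both expressions are critical. Then $a^*$ is convergent, so $a$ has degree $0$ and $a(\xi)\le1$.

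If $a(\xi)<1$, then $b$ is critical and $\gamma(e)=\bar a\,\gamma(e)+\gamma(b)$. Hence $\gamma(e)=\gamma(b)/(1-\bar a)=\gamma(a^*b)$.

If $a(\xi)=1$, then every fraction of $a^*b$ contains the factor $t-P$ that comes from $a^*$. All its segments thus share an endpoint, so its cover misses the interior of some side of $\Delta$. By Claim 1, both $\gamma(e)$ and $\gamma(a^*b)$ vanish there. By Claim 2, they are equal. This proves Claim 3.

**The rules.** Order $S$ by $e\le f$ iff $e+r\approx f$ for some $r$. Sums and products are monotone. For antisymmetry, let $e+r\approx f$ and $f+r'\approx e$, so that $\llbracket e\rrbracket=\llbracket f\rrbracket$. This suffices unless $e$ is critical. In that case its coefficients are finite, so $\llbracket r\rrbracket=0$ and $r\approx0$.

Induction on $a$, using $a^*=1+aa^*$, shows that $1\le a$ in $S$ whenever $\llbracket a\rrbracket$ is not proper. So Claim 3 gives (Uniq).

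For (Ind), let $ae+b+r\approx e$. If $\llbracket a\rrbracket$ is proper, then $e\approx a^*b+a^*r$ by Claim 3. Otherwise $\llbracket a^*b\rrbracket\le\llbracket e\rrbracket$, and all nonzero coefficients of $\llbracket a^*b\rrbracket$ are infinite. Then $\llbracket a^*b+e\rrbracket=\llbracket e\rrbracket$, and either $a^*b\approx0$ or $e$ is not convergent. In both cases $a^*b+e\approx e$. Thus $a^*b\le e$.

Finally, both sides of (9) are critical. On the side of $\Delta$ between $(1,0)$ and $(0,1)$, their flows differ, up to sign, by $(x-y)/(\eta_1-\eta_2)=1$. Hence (9) fails in $S$. ∎
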